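\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{A short construction of Wetzel families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Add}{Add}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

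\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{abstract}
Schilhan and Weinert proved that over a model of $\GCH$ one can force, without changing cofinalities, that there is a Wetzel family of entire functions, that the continuum is any prescribed cardinal $\kappa$ of uncountable cofinality and, for regular $\kappa$, that Martin's Axiom holds. We give a short, self-contained proof. The preparatory forcing only has to add almost disjoint sets, the analysis reduces to one interpolation polynomial, and Martin's Axiom is obtained without any steps that destroy unwanted posets. We also observe that Martin's Axiom by itself does not yield a Wetzel family.
\end{abstract}

\maketitle

\section{Introduction}

Two distinct entire functions agree in at most countably many points, so one expects a large family of them to take many different values somewhere. Wetzel asked whether a family that takes countably many values at each point has to be countable, cf.\ \cite{GS}, and Erd\H{o}s showed that this is so exactly when $\CH$ fails, \cite{Erdos}. He went on to ask about families of size continuum. A family $\mathcal{F}$ of entire functions is now called a \emph{Wetzel family} if $|\{f(z) : f \in \mathcal{F}\}| < |\mathcal{F}|$ for every $z \in \bC$.

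Kumar and Shelah found a model with no Wetzel family, and another in which there is one and $2^{\aleph_0} = \aleph_{\omega_1}$, see \cite{KS}. Schilhan and Weinert then proved that Wetzel families are compatible with every possible value of the continuum and, for regular values, with Martin's Axiom, \cite[Theorem 5.14]{SW}.\footnote{Numbers refer to the arXiv version of \cite{SW}.} Theirs is the only proof of this that we know of. The purpose of this paper is to give a simpler proof of their full result, which is Theorem~\ref{thm:main} below.

We keep the plan of \cite{SW}. A preparatory forcing adds almost disjoint functions $\sigma_\alpha$. A finite support iteration then adds entire functions $f_\alpha$, whose values at earlier points are Cohen reals selected by $\sigma_\alpha$, and it maintains the ccc of the product of the posets that are still to be used. Three things are done differently.

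First, there is no mechanism for destroying posets. In \cite{SW}, a ccc poset that would spoil the ccc of this product is made non-ccc by forcing with some of the factors ahead of time, and the iteration has to keep track of the indices that may have been spent in this way. Such an alternative between forcing with a poset and destroying it goes back to \cite{AS, ARS}. We just skip the offending posets, as one does when preserving a Suslin tree, cf.\ \cite{LT}. One would expect this to give only a fragment of $\MA$. But the product embeds into the remainder of the iteration, so a poset that is ccc in the final model is skipped only boundedly often (Claim~\ref{claim:MA}).

Second, a condition for adding an entire function is a ball in a normed space of polynomials, cut down by finitely many prescribed values, and two conditions are compatible exactly when these sets meet. The core of \cite{SW}, the approximation argument in 5.10--5.13 there, builds on work of Burke \cite{Burke} and Shelah \cite{Shelah}. In our setting it reduces to the fact that a Cohen real does not lie on the boundary of an open set from the ground model (Lemma~\ref{lem:limit}).

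Third, $f_\alpha$ is added at stage $\alpha$ using $\sigma_\alpha$, so $\sigma_\alpha$ need only be defined below $\alpha$. Such functions arise by enumerating almost disjoint \emph{sets}. We can therefore replace the forcing of \cite[Proposition 4.1]{SW} by a plain version of Baumgartner's forcing from \cite{Baumgartner}. Strongly almost disjoint sets were also used by Kumar and Shelah.

Section~\ref{sec:prelim} fixes notation and lists the general facts that we quote. Section~\ref{sec:sets} contains the preparatory forcing and Section~\ref{sec:main} the rest of the proof. No result of \cite{SW} or \cite{Baumgartner} is assumed. Section~\ref{sec:MA} is not needed for the main theorem. It shows that the iteration for $\MA + 2^{\aleph_0} = \aleph_3$ that skips no posets produces no Wetzel family, which answers part of \cite[Question 8.1]{SW}. We end with the part that remains open.

\section{Preliminaries}\label{sec:prelim}

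\subsection{Complex analysis}

Let $D$ be the set of complex numbers with rational real and imaginary parts. We equip the space $\bC[w]$ of polynomials with the norm
$$\|f\| = \sup_{w \in \bC} |f(w)| e^{-|w|}.$$
Then $|f(z)| \leq e^{|z|}\|f\|$ for every $z$. Hence evaluation at $z$ is continuous, and every Cauchy sequence converges uniformly on compact sets to an entire function. A \emph{rational ball} is either the whole space or an open ball of rational radius whose centre has coefficients in $D$. The rational balls form a countable base, and we identify them with their codes when passing between models. For finite $a \subseteq \bC$ and $z \notin a$, the polynomial
$$\ell_{a,z}(w) = \prod_{x \in a} \Big(1 + \frac{w-z}{z-x}\Big)$$
vanishes on $a$ and takes the value $1$ at $z$.

\subsection{Forcing}

For textbook material, such as the $\Delta$-system lemma, nice names and Shoenfield absoluteness, see \cite{Jech} and \cite{Kunen}. All posets have a largest element. We call $\bP \subseteq \bQ$ a \emph{subforcing} of $\bQ$ if the inclusion respects order and incompatibility. If in addition $\bP$ belongs to a model $M$ and all predense subsets of $\bP$ that lie in $M$ stay predense in $\bQ$, we write $\bP \lessdot_M \bQ$. The subscript is dropped when $M$ is the universe.

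\begin{lemma}[see \cite{Kunen}]\label{lem:ccc}
An iteration $\bP * \dot\bQ$, and in particular a product $\bP \times \bQ$, is ccc exactly when $\bP$ is ccc and forces the second factor to be ccc. A finite support product is ccc if all its finite subproducts are. The product of a ccc poset with the Cohen forcing $\Add(\omega,\mu)$ is ccc.
\end{lemma}

\begin{lemma}[{\cite[Lemma 13]{BF}}]\label{lem:complete}
If $\bP \lessdot \bP'$, $\dot\bQ$ is a $\bP$-name and $\bP'$ forces $\dot\bQ \lessdot_{V^{\bP}} \dot\bQ'$, then $\bP * \dot\bQ \lessdot \bP' * \dot\bQ'$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 6.3]{ST}}]\label{lem:direct}
Let $\delta$ be a limit ordinal and let $\langle \bS_\eta : \eta \leq \delta\rangle$ be a $\lessdot$-chain such that $\bigcup_{\eta<\zeta}\bS_\eta$ is dense in $\bS_\zeta$ for all limit $\zeta \leq \delta$. If $\bS_\eta$ is ccc for all $\eta<\delta$, then so is $\bS_\delta$.
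\end{lemma}

\section{Strongly almost disjoint sets}\label{sec:sets}

The forcing in this section is Baumgartner's thinning-out forcing, \cite{Baumgartner}. The cut-off at $\lambda^-$ in its ordering is taken from \cite{SW}.

\begin{prop}\label{prop:sets}
$(\GCH)$ Let $\kappa$ be a cardinal of uncountable cofinality. In some cofinality preserving extension, $2^{\aleph_0} = \kappa^{<\cf\kappa} = \kappa$ and there are sets $A_\alpha \subseteq \kappa$, $\alpha<\kappa$, such that
\begin{enumerate}
\item $A_\alpha \cap A_\beta$ is finite for $\alpha \neq \beta$,
\item $|A_\alpha \cap \theta| = \theta$ for every infinite cardinal $\theta \leq \kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the set of infinite regular cardinals $\leq\kappa$ and put $\lambda^- = \sup(K \cap \lambda)$, so that $\omega^- = 0$. For $x \subseteq \kappa\times\kappa$ write $x(\alpha) = \{\xi : (\alpha,\xi) \in x\}$. A condition in $\bB$ is a $\subseteq$-increasing sequence $p = \langle p_\lambda : \lambda \in K\rangle$ with $p_\lambda \in [\kappa\times\kappa]^{<\lambda}$. We let $q \leq p$ if for all $\lambda \in K$ we have $p_\lambda \subseteq q_\lambda$ and
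$$q_\lambda(\alpha) \cap q_\lambda(\beta) \subseteq \big(p_\lambda(\alpha) \cap p_\lambda(\beta)\big) \cup \lambda^- \quad\text{for all distinct } \alpha,\beta \in \dom p_\lambda.$$
Let $G$ be generic and $A_\alpha = \bigcup_{p \in G} p_\omega(\alpha)$.

Given $p$, $\alpha$ and $\theta \in K$, every large enough $\xi<\theta$ lies outside $\ran p_\theta$. Adding $(\alpha,\xi)$ to every $p_\lambda$ then extends $p$, since no intersection grows for $\lambda \leq \theta$, and $\xi<\lambda^-$ for $\lambda>\theta$. This gives (2) for regular $\theta$, and hence for all $\theta$. It also gives, for $\alpha\neq\beta$, some $p \in G$ with $\alpha,\beta \in \dom p_\omega$. Then $A_\alpha \cap A_\beta \subseteq p_\omega(\alpha)$, so (1) holds. The sets $A_\alpha \cap \omega$ are distinct, so $2^{\aleph_0} \geq |\kappa|$.

Now fix $\lambda \in K \cap \kappa$. Call $\langle p_\nu : \nu \leq \lambda\rangle$ the \emph{lower part} of $p$ and $p^+ = \langle p_\nu : \nu>\lambda\rangle$ its \emph{upper part}. The lower part is coded by a function of size $<\lambda$, which sends each element of $p_\lambda$ to the first level at which it appears. The poset $\bB^+$ of upper parts adds no $\lambda$-sequences, since the levelwise union of a decreasing sequence of length $\leq\lambda$ is a lower bound. Replacing the upper part of $p$ by a stronger one gives an extension of $p$. So $p \mapsto p^+$ is a projection, and $V[G]$ is an extension of $V[G^+]$ by $\bB/G^+ = \{p \in \bB : p^+ \in G^+\}$, where $G^+ = \{p^+ : p \in G\}$.

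\begin{claim}
In $V[G^+]$, the poset $\bB/G^+$ is $\lambda^+$-cc.
\end{claim}

\begin{proof}
Let $A^+_\alpha = \bigcup_{t \in G^+} t_{\lambda^+}(\alpha)$. By the definition of the order, $|A^+_\alpha \cap A^+_\beta| \leq \lambda$ for $\alpha \neq \beta$. Let $p^i \in \bB/G^+$ for $i<\lambda^+$ and put $u_i = \dom p^i_\lambda \cup \ran p^i_\lambda$. Since $\lambda^{<\lambda} = \lambda$, we may assume that the $u_i$ form a $\Delta$-system with root $u$ and that $\langle p^i_\nu \cap (u \times u) : \nu \leq \lambda\rangle$ does not depend on $i$. The set
$$Z = \bigcup\{A^+_\alpha \cap A^+_\beta : \alpha,\beta \in u,\ \alpha \neq \beta\}$$
has size at most $\lambda$, so there are $i \neq j$ such that $u_i \setminus u$ and $u_j \setminus u$ both miss $Z$. Let $r_\nu = p^i_\nu \cup p^j_\nu$ for $\nu \leq \lambda$, and let $r^+ \in G^+$ extend both upper parts. Then $r \in \bB/G^+$, and by symmetry it suffices to check that $r \leq p^i$.

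Let $\nu \leq \lambda$, let $\alpha,\beta \in \dom p^i_\nu$ be distinct and let $\xi \in r_\nu(\alpha) \cap r_\nu(\beta)$. If $\xi \notin u_i$, then $(\alpha,\xi)$ and $(\beta,\xi)$ lie in $p^j_\nu \subseteq p^j_{\lambda^+}$. Hence $\alpha,\beta \in u$ and $\xi \in Z \cap (u_j \setminus u)$, which is impossible. So both pairs lie in $r_\nu \cap (u_i \times u_i) = p^i_\nu$, as required.
\end{proof}

It follows that an ordinal of cofinality $>\lambda$ in $V$ still has cofinality $>\lambda$ in $V[G]$. The same holds for regular $\lambda \geq \kappa$, because then $|\bB| \leq \lambda$: by the coding above $|\bB| = \kappa$ if $\kappa$ is regular, and $|\bB| \leq 2^\kappa = \kappa^+$ in any case. Thus cofinalities and cardinals are preserved.

Finally let $\lambda<\cf\kappa$ be regular. There are only $\kappa$ lower parts, and conditions of $\bB/G^+$ with the same lower part force each other into the generic filter. Counting nice names in $V[G^+]$, where $\kappa^\lambda = \kappa$, we get $\kappa^\lambda = \kappa$ in $V[G]$. For singular $\theta<\cf\kappa$ it follows that $\kappa^\theta = (\kappa^{<\theta})^{\cf\theta} = \kappa$.
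\end{proof}

\begin{cor}\label{cor:functions}
In this extension there are infinite cardinals $\mu_\delta<\kappa$, for $\delta<\kappa$, and functions $\sigma_\alpha \in \prod_{\delta<\alpha}\mu_\delta$, for $\alpha<\kappa$, any two of which agree in only finitely many places.
\end{cor}

\begin{proof}
If $\kappa = \theta^+$, let $\mu_\delta = \theta$ and let $\sigma_\alpha$ be any injection of $\alpha$ into $A_\alpha \cap \theta$. If $\kappa$ is a limit cardinal, let $\mu_\delta$ be the least infinite cardinal above $\delta$ and let $\sigma_\alpha(\delta)$ be the $\delta$-th element of $A_\alpha$, which is below $\mu_\delta$ by (2). In both cases $\sigma_\alpha$ is an injection into $A_\alpha$, so (1) applies.
\end{proof}

\section{Forcing a Wetzel family together with MA}\label{sec:main}

\subsection{Adding one entire function}

The following poset is a variant of the poset $\bQ(H)$ of \cite{SW}.

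\begin{definition}
Let $h$ be a partial function from $\bC$ to $\bC$. A condition in $\bQ(h)$ is a pair $p = (s,U)$ such that $s$ is a finite function with $\dom s \subseteq \dom h$ and $s(x) \in h(x) + D$ for all $x \in \dom s$, $U$ is a rational ball, and
$$[p] = \{f \in U : s \subseteq f\}$$
is non-empty. We let $(t,W) \leq (s,U)$ if $t \supseteq s$ and $W \subseteq U$. For $z \in \bC$ we put $O_z(p) = \{f(z) : f \in [p]\}$, and we say that $p$ \emph{mentions} $z$ if $z \in \dom s$.
\end{definition}

A condition $p$ can be extended by shrinking its ball around any given $f \in [p]$. We will use the following three observations throughout.

\begin{enumerate}[label=(\alph*)]
\item\label{obs:meet} Conditions $p$ and $q$ are compatible iff $[p] \cap [q] \neq \emptyset$. Indeed, given $f$ in the intersection, take the union of the two finite functions and a small ball containing $f$.
\item\label{obs:open} If $p = (s,U)$ does not mention $z$, then $O_z(p)$ is open, because for $f \in [p]$ and small $\varepsilon \in \bC$ also $f + \varepsilon\ell_{\dom s,z} \in [p]$. When $z \in \dom h$, this open set meets $h(z)+D$, so the conditions mentioning $z$ are dense.
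\item\label{obs:abs} The statements ``$[p] \neq \emptyset$'', ``$W \subseteq U$'' and ``$B \subseteq O_z(p)$'', for a rational disc $B$, are at worst $\Pi^1_2$ and hence absolute for forcing extensions. So $\bQ(h)$ does not change in such extensions, and the open set $O_z(p)$ of \ref{obs:open} keeps its code as a union of rational discs. By \ref{obs:meet}, $\bQ(h)$ is a subforcing of $\bQ(h')$ whenever $h \subseteq h'$.
\end{enumerate}

\begin{lemma}\label{lem:generic}
$\bQ(h)$ adds an entire function $f$, different from all those of the ground model, such that $f(z) \in h(z)+D$ for all $z \in \dom h$.
\end{lemma}

\begin{proof}
Let $G$ be generic. For $n \geq 1$ choose $p_n \in G$ whose ball has diameter $<1/n$, and choose $f_n \in [p_n]$. By \ref{obs:meet}, $[p_n]$ meets $[p]$ for every $p \in G$. So $\langle f_n : n \geq 1\rangle$ is Cauchy, and its entire limit $f$ satisfies $f(z) \in \overline{O_z(p)}$ for all $p \in G$ and $z \in \bC$. In particular $s \subseteq f$ whenever $(s,U) \in G$, and \ref{obs:open} gives $f(z) \in h(z)+D$ on $\dom h$. If $g$ is an entire function in the ground model and $p$ does not mention $z$, then by \ref{obs:open} we can shrink the ball of $p$ so that $g(z) \notin \overline{O_z(p)}$. Hence $f \neq g$ by genericity.
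\end{proof}

\subsection{Adding a point to the domain}

In this subsection, $h_1,\dots,h_m$ are partial functions from $\bC$ to $\bC$, the point $z$ lies in none of their domains, $c_1,\dots,c_m \in \bC$, and
$$\bR = \prod_{k=1}^m \bQ(h_k), \qquad \bR' = \prod_{k=1}^m \bQ\big(h_k \cup \{(z,c_k)\}\big).$$
By \ref{obs:open}, it suffices in both of the following proofs to consider conditions of $\bR'$ that mention $z$ in every coordinate. The two lemmas take the place of Propositions 5.9 and 5.13 of \cite{SW}.

\begin{lemma}\label{lem:successor}
If $\bR$ is ccc, then so is $\bR'$.
\end{lemma}

\begin{proof}
Let $p = (s \cup \{(z,y)\},U)$, with $z \notin \dom s$, be a condition in the $k$-th factor of $\bR'$. Choose $f_p \in [p]$ and $n \geq 1$ such that $|s| \leq n$, every $x \in \dom s$ has $|z-x| \geq 1/n$, and $U$ contains the ball of radius $1/n$ around $f_p$. Call $(y,n)$ the \emph{type} of $p$. There are countably many types. Put
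$$L_n = \sup_{w \in \bC}\, (1+n|w-z|)^{2n} e^{|z|-|w|} < \infty,$$
and let $p^* = (s,U^*) \in \bQ(h_k)$, where $U^*$ is a rational ball that contains $f_p$ and has diameter less than $1/(n(1+L_n))$.

Suppose that $p$ and $q$ have the same type $(y,n)$ and that $g \in [p^*] \cap [q^*]$. Let $a$ be the set of points mentioned by $p^*$ or $q^*$, so that $e^{|z|}\|\ell_{a,z}\| \leq L_n$. The polynomial
$$\tilde g = g + (y-g(z))\,\ell_{a,z}$$
agrees with $g$ on $a$ and takes the value $y$ at $z$. Since $y = f_p(z)$,
$$\|\tilde g - f_p\| \leq \|g-f_p\| + |f_p(z)-g(z)|\,\|\ell_{a,z}\| \leq (1+L_n)\|g-f_p\| < 1/n.$$
So $\tilde g \in [p]$, and likewise $\tilde g \in [q]$. Thus $p$ and $q$ are compatible.

Among uncountably many conditions of $\bR'$, uncountably many have the same sequence of types. Two of these have coordinatewise $*$-images that are compatible in $\bR$, and these two are compatible in $\bR'$.
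\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that the universe is a forcing extension of $M$, that $h_1,\dots,h_m$ and $z$ lie in $M$, and that $(c_1,\dots,c_m) \in \bC^m$ is Cohen generic over $M$. Then $\bR \lessdot_M \bR'$.
\end{lemma}

\begin{proof}
For $r \in \bR$ let $O(r) = \prod_k O_z(r_k)$, a non-empty open subset of $\bC^m$. Let $E \in M$ be predense in $\bR$ and let $p' \in \bR'$. Let $y = (y_1,\dots,y_m)$ list the values that $p'$ prescribes at $z$, and let $p \in \bR$ arise by deleting these. Then $y \in O(p)$. Also, $y$ is Cohen generic over $M$, being a rational translate of $(c_1,\dots,c_m)$. Consider the open set
$$\Omega = \bigcup\{O(r) : r \in \bR \text{ extends } p \text{ and some element of } E\},$$
which is coded in $M$ by \ref{obs:abs}. Given a neighbourhood $N$ of $y$, we can shrink the balls of $p$ to get $q \leq p$ with $O(q) \subseteq N$, and some $r \leq q$ in $\bR$ extends an element of $E$. Then $\emptyset \neq O(r) \subseteq N \cap \Omega$. This shows that $y \in \overline\Omega$.

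The boundary of $\Omega$ is a closed nowhere dense set coded in $M$, so $y \in \Omega$. Take $r$ as in the definition of $\Omega$ with $y \in O(r)$. Adding $(z,y_k)$ to each $r_k$ gives a condition of $\bR'$ below both $p'$ and an element of $E$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Schilhan and Weinert, \cite{SW}]\label{thm:main}
$(\GCH)$ For every cardinal $\kappa$ of uncountable cofinality, some forcing extension with the same cardinals and cofinalities satisfies the following:
\begin{enumerate}
\item $2^{\aleph_0} = \kappa$,
\item a Wetzel family exists,
\item $\MA$, provided that $\kappa$ is regular.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M_0$ be the model of Proposition~\ref{prop:sets}, with $\mu_\delta$ and $\sigma_\alpha$ as in Corollary~\ref{cor:functions}. Over $M_0$ we define a finite support iteration $\langle \bP_\delta : \delta \leq \kappa\rangle$, and we write $M_\delta$ for the extension by $\bP_\delta$.

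Every iterand will be ccc and of size $<\kappa$, so $2^{\aleph_0} = \kappa$ will hold in every $M_\delta$, $\delta \leq \kappa$. We use the usual bookkeeping. At stage $\delta$ it proposes a complex number in $M_\delta$ and, if $\kappa$ is regular, a poset in $M_\delta$ whose underlying set is an ordinal below $\kappa$. Every such object of $M_\kappa$ is to be proposed at unboundedly many stages. This can be arranged because each of them appears in some $M_\gamma$, $\gamma<\kappa$, and because by $\kappa^{<\cf\kappa} = \kappa$ there are only $\kappa$ nice $\bP_\gamma$-names to consider.

Each stage $\eta$ selects a point $z_\eta \in M_\eta$ and adds mutually Cohen generic complex numbers $c_{\eta,\xi}$, $\xi<\mu_\eta$. Suppose that we have reached stage $\delta<\kappa$ and work in $M_\delta$. For $\delta \leq \alpha<\kappa$ let
$$h^\delta_\alpha = \{(z_\eta, c_{\eta,\sigma_\alpha(\eta)}) : \eta<\delta\},$$
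and let $\bR_\delta$ be the finite support product $\prod_{\delta\leq\alpha<\kappa} \bQ(h^\delta_\alpha)$. Let $z_\delta$ be the proposed number if it differs from all $z_\eta$, $\eta<\delta$, and any number different from these otherwise. If a poset $\bA$ is proposed and $\bA \times \bR_\delta$ is ccc, let $\bA_\delta = \bA$. In all other cases $\bA_\delta$ is trivial. The iterand at stage $\delta$ is
\begin{equation}\label{eq:iterand}
\bA_\delta \times \bQ(h^\delta_\delta) \times \Add(\omega,\mu_\delta). \tag{$*$}
\end{equation}
Its second factor adds an entire function $f_\delta$ as in Lemma~\ref{lem:generic}, and its third factor adds the numbers $c_{\delta,\xi}$. This completes the definition.

\begin{claim}\label{claim:ccc}
For every $\delta<\kappa$, $\bP_\delta$ is ccc and forces that $\bR_\delta$ is ccc.
\end{claim}

\begin{proof}
We argue by induction. By Lemma~\ref{lem:ccc}, it is enough for the second assertion to consider the subproducts $\bR^F_\delta = \prod_{\alpha \in F}\bQ(h^\delta_\alpha)$ for finite $F \subseteq [\delta,\kappa)$. For $\delta = 0$ these are countable.

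Suppose that the claim holds at $\delta$. In $M_\delta$, the poset $\bA_\delta \times \bR_\delta \times \Add(\omega,\mu_\delta)$ is then ccc. It is the product of \eqref{eq:iterand} with $\prod_{\alpha>\delta}\bQ(h^\delta_\alpha)$. So $\bP_{\delta+1}$ is ccc, and $\bR^F_\delta$ is still ccc in $M_{\delta+1}$ for all finite $F \subseteq (\delta,\kappa)$. By Lemma~\ref{lem:successor}, applied in $M_{\delta+1}$, so is $\bR^F_{\delta+1}$.

Now let $\delta$ be a limit. Then $\bP_\delta$ is ccc by Lemma~\ref{lem:direct}. Given a finite $F \subseteq [\delta,\kappa)$, choose $\gamma<\delta$ such that for each $\zeta \in [\gamma,\delta)$ the values $\sigma_\alpha(\zeta)$, $\alpha \in F$, are pairwise distinct. For such $\zeta$ the tuple $\langle c_{\zeta,\sigma_\alpha(\zeta)} : \alpha \in F\rangle$ is Cohen generic over $M_\zeta$. By induction on $\zeta$ we obtain
$$\bR^F_\eta \lessdot_{M_\eta} \bR^F_\zeta \quad\text{whenever } \gamma \leq \eta \leq \zeta \leq \delta.$$
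The successor step is Lemma~\ref{lem:limit}, and at a limit $\zeta$ the poset $\bR^F_\zeta$ is the union of its predecessors. By Lemma~\ref{lem:complete}, the posets $\bS_\eta = \bP_\eta * \dot\bR^F_\eta$, $\gamma \leq \eta \leq \delta$, form a $\lessdot$-chain. For limit $\zeta>\gamma$, the union of the earlier $\bS_\eta$ is dense in $\bS_\zeta$: given $(p,\dot q)$, extend $p$ so that it forces $\dot q$ to equal a $\bP_\eta$-name for an element of $\bR^F_\eta$, for some $\eta<\zeta$. The $\bS_\eta$ with $\eta<\delta$ are ccc by the inductive hypothesis. So $\bS_\delta$ is ccc by Lemma~\ref{lem:direct}, and $\bP_\delta$ forces that $\bR^F_\delta$ is ccc.
\end{proof}

Thus $\bP_\kappa$ is ccc, cofinalities are preserved and (1) holds. In $M_\kappa$ we have $\bC = \{z_\delta : \delta<\kappa\}$. By Lemma~\ref{lem:generic} the functions $f_\alpha$ are pairwise distinct, and
$$\{f_\alpha(z_\delta) : \alpha<\kappa\} \subseteq \{f_\alpha(z_\delta) : \alpha \leq \delta\} \cup \bigcup_{\xi<\mu_\delta}(c_{\delta,\xi}+D).$$
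The right-hand side has size at most $|\delta|+\mu_\delta<\kappa$, which proves (2). It remains to prove (3).

\begin{claim}\label{claim:MA}
If $\kappa$ is regular, then $\MA$ holds in $M_\kappa$.
\end{claim}

\begin{proof}
As usual, it suffices to consider a poset $\bA$ on an ordinal below $\kappa$ that is ccc in $M_\kappa$, together with a family $\mathcal{D}$ of fewer than $\kappa$ dense sets. Both lie in some $M_\gamma$, $\gamma<\kappa$. Fix a $\bP_\gamma$-name for $\bA$ and a condition in the generic filter that forces it to be ccc in $M_\kappa$. Choose a stage $\delta \geq \gamma$ at which $\bA$ is proposed and such that this condition lies in $\bP_\delta$.

Work in $M_\delta$ and let $\bT$ be the remainder of the iteration, consisting of the stages in $[\delta,\kappa)$. It is ccc and forces that $\bA$ is ccc, so $\bA \times \bT$ is ccc. For $q \in \bR_\delta$, let $e(q) \in \bT$ be the condition that has $q_\alpha$ in the second factor of the iterand at each stage $\alpha$ and is trivial otherwise. By \ref{obs:abs}, $\bQ(h^\delta_\alpha)$ is forced to be a subforcing of $\bQ(h^\alpha_\alpha)$. Hence $e$ is well defined and sends incompatible conditions to incompatible conditions. It follows that $\bA \times \bR_\delta$ is ccc. So $\bA_\delta = \bA$, and stage $\delta$ adds a filter on $\bA$ that meets every member of $\mathcal{D}$.
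\end{proof}

This proves the theorem.
\end{proof}

\section{MA without Wetzel families}\label{sec:MA}

The iteration above passes over some ccc posets. The next result shows what happens when none are passed over.

\begin{prop}\label{prop:noWetzel}
$(\GCH)$ Consider the usual finite support iteration for $\MA + 2^{\aleph_0} = \aleph_3$, in which every poset on an ordinal below $\omega_3$ is proposed unboundedly often and is used whenever it is ccc. There is no Wetzel family in the resulting model.
\end{prop}

\begin{proof}
Let $M_\delta$, $\delta \leq \omega_3$, be the intermediate models. For $\delta<\omega_3$ they satisfy $2^{\aleph_1} \leq \aleph_2$. Suppose that $\mathcal{F}$ is a Wetzel family in $M_{\omega_3}$. Then $|\mathcal{F}| = \aleph_3$, since otherwise the identity theorem gives a point at which no two members agree. Each set $\mathcal{F}(z) = \{f(z) : f \in \mathcal{F}\}$ has size at most $\aleph_2$. Closing off, we find $\delta<\omega_3$ of cofinality $\omega_2$ such that $\mathcal{F}(z) \subseteq M_\delta$ for all $z \in \bC \cap M_\delta$, and such that every poset in $M_\delta$ on an ordinal $\leq\omega_1$ is proposed unboundedly often below $\delta$. Here we use that every subset of $\omega_1$ in $M_\delta$ appears at an earlier stage. Since the ccc passes down to the earlier models, $M_\delta$ satisfies $\MA_{\aleph_1}$. So in $M_\delta$ we have $2^{\aleph_0} = \aleph_2$, and finite support products of ccc posets are ccc.

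Some $f \in \mathcal{F}$ is not coded in $M_\delta$. Work in $M_\delta$ and let $\bT$ be the remainder of the iteration, restricted below a condition forcing that $\dot f$ is a new entire function that maps $\bC \cap M_\delta$ into $M_\delta$. As $\bT$ is ccc, the set $Y_z$ of possible values of $\dot f(z)$ is countable for each $z \in \bC \cap M_\delta$. The finite support product of $\omega_1$ copies of $\bT$ is ccc. It adds $\aleph_1$ entire functions, pairwise distinct by mutual genericity, each of which maps every $z \in \bC \cap M_\delta$ into $Y_z$. So at each of these $\aleph_2$ points two of the functions agree. By the identity theorem there are at most $\aleph_1$ such points, a contradiction.
\end{proof}

\section{An open question}

The last proof needs an intermediate model with at least $\aleph_2$ reals but fewer than the final model has. It therefore leaves the following part of \cite[Question 8.1]{SW} untouched.

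\begin{quest}[Schilhan and Weinert]
Is there a Wetzel family in every model of $\MA + 2^{\aleph_0} = \aleph_2$, or at least in every model of $\PFA$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ARS} U.~Abraham, M.~Rubin and S.~Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

\bibitem{AS} U.~Avraham and S.~Shelah, \emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. 38 (1981), 161--176.

\bibitem{Baumgartner} J.~E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic 9 (1976), 401--439.

\bibitem{BF} J.~Brendle and V.~Fischer, \emph{Mad families, splitting families and large continuum}, J. Symbolic Logic 76 (2011), 198--208.

\bibitem{Burke} M.~R. Burke, \emph{Entire functions mapping uncountable dense sets of reals onto each other monotonically}, Trans. Amer. Math. Soc. 361 (2009), 2871--2911.

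\bibitem{Erdos} P.~Erd\H{o}s, \emph{An interpolation problem associated with the continuum hypothesis}, Michigan Math. J. 11 (1964), 9--10.

\bibitem{GS} S.~R. Garcia and A.~L. Shoemaker, \emph{Wetzel's problem, Paul Erd\H{o}s, and the continuum hypothesis: a mathematical mystery}, Notices Amer. Math. Soc. 62 (2015), 243--247.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{KS} A.~Kumar and S.~Shelah, \emph{On a question about families of entire functions}, Fund. Math. 239 (2017), 279--288.

\bibitem{Kunen} K.~Kunen, \emph{Set Theory}, College Publications, 2011.

\bibitem{LT} P.~Larson and S.~Todor\v{c}evi\'c, \emph{Kat\v{e}tov's problem}, Trans. Amer. Math. Soc. 354 (2002), 1783--1791.

\bibitem{SW} J.~Schilhan and T.~Weinert, \emph{Wetzel families and the continuum}, J. London Math. Soc. (2024), doi:10.1112/jlms.12918; arXiv:2310.19473.

\bibitem{Shelah} S.~Shelah, \emph{Independence results}, J. Symbolic Logic 45 (1980), 563--573.

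\bibitem{ST} R.~M. Solovay and S.~Tennenbaum, \emph{Iterated Cohen extensions and Souslin's problem}, Ann. of Math. (2) 94 (1971), 201--245.

\end{thebibliography}

\end{document}
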